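\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Line}{\mathcal{L}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the characterisation and classification of $\infty$-elasticas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $\infty$-elastica is a curve in $\R^n$ that minimises a weighted $L^\infty$-norm of the curvature, up to a quadratic error, among curves with the same length, end points and end tangents. Moser characterised these curves by differential equations and classified them. We give a short, self-contained proof of both results in full generality. The equations come from a separating hyperplane in dimension $2n - 1$, and the classification is read off from a conservation law.
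\end{abstract}

\section{Introduction}

How little can a curve bend if its length is given and its ends are clamped? When bending is measured by the $L^2$-norm of the curvature, this is Euler's elastica problem. Moser \cite{Moser} studied the same question for the $L^\infty$-norm. Although this functional is not differentiable, he found equations that play the part of Euler--Lagrange equations, and he described all of their solutions. The aim of this paper is to prove his theorems by more elementary means.

The setting is that of \cite{Moser}. Let $n \ge 2$ and $\ell > 0$, and let $\alpha \colon [0, \ell] \to (0, \infty)$ be a function of bounded variation with $\inf \alpha > 0$. Given $a_1, a_2 \in \R^n$ and $T_1, T_2 \in S^{n - 1}$, we write $\G$ for the set of curves $\gamma \in W^{2, \infty}((0, \ell); \R^n)$ with
\[
|\gamma'| \equiv 1, \quad \gamma(0) = a_1, \quad \gamma(\ell) = a_2, \quad \gamma'(0) = T_1, \quad \gamma'(\ell) = T_2.
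\]
The functional in question is $\K_\alpha(\gamma) = \esssup \alpha |\gamma''|$.

\begin{definition}[$\infty$-elastica] \label{def:elastica}
A curve $\gamma \in \G$ is an \emph{$\infty$-elastica} if, for some $M \in \R$,
\[
\K_\alpha(\gamma) \le \K_\alpha(\tilde\gamma) + \frac{M}{2} \int_0^\ell |\tilde\gamma' - \gamma'|^2 \, ds \quad \text{for all } \tilde\gamma \in \G.
\]
\end{definition}

Throughout the paper, we fix $\gamma \in \G$ and set $T = \gamma'$ and $k = \K_\alpha(\gamma)$. The orthogonal projection onto the space of vectors perpendicular to both $T$ and $T'$ is denoted by $\proj_{T, T'}^\perp$. The following three results are Theorems 2--4 of \cite{Moser}.

\begin{theorem}[Differential equations] \label{thm:DE}
The curve $\gamma$ is an $\infty$-elastica if, and only if, the system
\begin{align}
g\bigl((\alpha T')' + k^2 T/\alpha\bigr) & = k^2 \proj_{T, T'}^\perp(\lambda), \label{eqn:ODE1} \\
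g' & = \alpha \lambda \cdot T' \label{eqn:ODE2}
\end{align}
holds weakly in $(0, \ell)$ for some $\lambda \in S^{n - 1}$ and some $g \in W^{1, \infty}(0, \ell) \setminus \{0\}$ with $g \ge 0$.
\end{theorem}

Here the weak form of \eqref{eqn:ODE1} is the identity of distributions
\begin{equation} \label{eqn:weak}
(g \alpha T')' = g' \alpha T' - k^2 g T/\alpha + k^2 \proj_{T, T'}^\perp(\lambda).
\end{equation}

\begin{theorem}[Minimisers] \label{thm:minimiser}
If $\lambda$ and $g$ are as in Theorem \ref{thm:DE} and in addition $g \le -\alpha \lambda \cdot T$, then $\gamma$ minimises $\K_\alpha$ in $\G$.
\end{theorem}

\begin{theorem}[Classification] \label{thm:structure}
The curve $\gamma$ is an $\infty$-elastica if, and only if, \ref{item:2D} or \ref{item:3D} holds for some $\lambda \in S^{n - 1}$.
\begin{enumerate}[(i)]
\item \label{item:2D}
For some line $\Line$ parallel to $\lambda$, the set $[0, \ell] \setminus \gamma^{-1}(\Line)$ is a finite union of disjoint intervals, open relative to $[0, \ell]$, and each of these intervals $J$ has the following properties.
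\begin{enumerate}[(a)]
\item \label{item:plane} The set $\gamma(\overline{J}) \cup \Line$ lies in a plane.
\item \label{item:curvature} In $J$, the function $\alpha \gamma''$ is continuous and $\alpha |\gamma''| \equiv k$.
\item \label{item:sign} If $s_0 \in \overline{J} \setminus J$, then $(s - s_0) \, \lambda \cdot \gamma''(s) > 0$ for all $s \in J$ close to $s_0$.
\end{enumerate}
\item \label{item:3D}
The curve lies in an affine subspace of dimension three, $\alpha \gamma''$ belongs to $W^{1, \infty}((0, \ell); \R^n)$ with $\alpha |\gamma''| \equiv k$, and \eqref{eqn:ODE1}, \eqref{eqn:ODE2} hold almost everywhere for some positive $g \in W^{2, \infty}(0, \ell)$.
\end{enumerate}
\end{theorem}

Moser derives the equations by minimising penalised $L^p$-norms of the curvature, bounding the growth of the Lagrange multipliers, and letting $p \to \infty$. For the classification, he solves an initial value problem in spherical coordinates and then examines the zero set of $g$ in several stages, ending with a lemma on divergent series. As far as I know, this is the only earlier proof in the above generality. Gallagher and Moser \cite{GM} used $L^p$-approximation to obtain necessary conditions on Riemannian manifolds. Kaya, Noakes and Schrader \cite{KNS} avoided the approximation for $n = 2$ and $\alpha \equiv 1$ by invoking Pontryagin's maximum principle, and they refined the classification for minimisers in that case.

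There is also a substantial literature on shortest curves under a curvature bound, including the work of Dubins \cite{Dubins} in the plane, Sussmann \cite{Sussmann} in $\R^3$, and Mittenhuber \cite{Mittenhuber}, who reduced higher dimensions to dimension three. Multiplier rules for curvature constraints are found in the papers of Schuricht \cite{Schuricht} and of Cantarella, Fu, Kusner and Sullivan \cite{CFKS}.

Our proof has three ingredients. First, the end conditions amount to only $2n - 1$ scalar constraints. After linearising them, we either find a variation that lowers $\K_\alpha$ to first order or a separating hyperplane in this finite-dimensional space. The hyperplane yields a vector $\lambda$ and a normal vector field $u$, and $g$ will be $k|u|$. Second, the $2$-vector
\[
A = T \wedge u - \gamma \wedge \lambda
\]
is constant. If $A \wedge \lambda \neq 0$, we are in case \ref{item:3D}. Otherwise $A$ determines the line $\Line$ of case \ref{item:2D}, and $|u|$ is the distance from $\Line$ along the entire curve. Third, an integration by parts against $d\alpha$ shows that arcs cannot accumulate.

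These ideas have classical origins. Separation in the space of end points underlies the maximum principle \cite{PBGM}, although we do not use that theorem. The constancy of $A$ is the balance of moments in a rod, which appears for Euler's elasticas in the Killing fields of Langer and Singer \cite{LS}. The quantity in the third step is related to the Hamiltonian, whose conservation for $\alpha \equiv 1$ is used in \cite{Moser, KNS}. From \cite{Moser} we keep the first order system for $(\lambda, u)$, the computations behind Proposition \ref{prop:sufficient} and Lemmas \ref{lem:unit} and \ref{lem:equivalence}, and the interpretation of $|u|$ as a distance, which is obtained there for planar curves. All of this is proved again below, and we rely only on textbook facts.

\section{Linearisation and separation}

This section shows that an $\infty$-elastica carries a Lagrange multiplier. If $k = 0$, then $\gamma$ is a line segment and minimises $\K_\alpha$, equations \eqref{eqn:ODE1} and \eqref{eqn:ODE2} hold with $g \equiv 1$, and \ref{item:2D} holds with no intervals at all. All three theorems are then true, so \emph{we assume from now on that $k > 0$}. Elements of $W^{1, \infty}$ are identified with Lipschitz functions.

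\begin{definition}
A \emph{multiplier} is a pair of a vector $\lambda \in \R^n$ and a Lipschitz map $u \colon [0, \ell] \to \R^n$, not identically zero, such that almost everywhere
\begin{align}
u' - \lambda & \in \R T, \label{eqn:M1} \\
|u| \, \alpha T' & = k u. \label{eqn:M2}
\end{align}
\end{definition}

\begin{proposition} \label{prop:necessary}
If $\gamma$ is an $\infty$-elastica, then there is a multiplier.
\end{proposition}

\begin{proof}
Let $X$ be the space of all $v \in L^\infty((0, \ell); \R^n)$ with $v \perp T$ almost everywhere, with the norm $\|v\| = \esssup \alpha |v|$. Thus $T' \in X$ and $\|T'\| = k$. For $v \in X$, the linear equation
\begin{equation} \label{eqn:linear}
\sigma' + (\sigma \cdot T') T = v
\end{equation}
has bounded coefficients, so it has a unique Lipschitz solution with a given value at one end of $[0, \ell]$. Every solution satisfies $(\sigma \cdot T)' = 0$. Let $\sigma_v$ be the solution with $\sigma_v(0) = 0$. It is perpendicular to $T$ and depends linearly on $v$. Define
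\[
T_v = \frac{T + \sigma_v}{|T + \sigma_v|} = \frac{T + \sigma_v}{\sqrt{1 + |\sigma_v|^2}}.
\]
As the denominator is at least $1$, we have
\begin{equation} \label{eqn:curvature}
|T_v'|^2 \le |T' + \sigma_v'|^2 = |T' + v|^2 + (\sigma_v \cdot T')^2.
\end{equation}
Let $Y = \R^n \times T_2^\perp$, and define $E, D \colon X \to Y$ by
\[
E(v) = \left(\int_0^\ell (T_v - T) \, ds, \ \sigma_v(\ell)\right), \qquad Dv = \left(\int_0^\ell \sigma_v \, ds, \ \sigma_v(\ell)\right).
\]
On any finite-dimensional subspace of $X$, the map $E$ is smooth, with $E(0) = 0$ and with derivative $D$ at $0$. If $E(v) = 0$, then $T_v$ is the tangent field of a curve in $\G$.

We claim that $D(T')$ is not an interior point of the convex set
\[
C = \{Dv \colon \|v\| < k\} \subseteq Y.
\]
Suppose that it is. Then $D(T') = Dw$ for some $w \in X$ with $\|w\| < k$. Moreover, $D$ is onto, so it maps some subspace $Z \subseteq X$ isomorphically to $Y$. The map $(\epsilon, z) \mapsto E(\epsilon(w - T') + z)$ on $\R \times Z$ has the partial derivatives $0$ and $D|_Z$ at the origin. The implicit function theorem therefore provides $z_\epsilon = O(\epsilon^2)$ in $Z$ such that $v_\epsilon = \epsilon(w - T') + z_\epsilon$ satisfies $E(v_\epsilon) = 0$ for small $\epsilon > 0$. Let $\gamma_\epsilon \in \G$ be the corresponding curve. We have $\sigma_{v_\epsilon} = O(\epsilon)$ uniformly and
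\[
\|T' + v_\epsilon\| \le (1 - \epsilon) k + \epsilon \|w\| + O(\epsilon^2).
\]
Hence, by \eqref{eqn:curvature},
\[
\K_\alpha(\gamma_\epsilon) \le k - \epsilon (k - \|w\|) + O(\epsilon^2), \quad \text{while} \quad \int_0^\ell |\gamma_\epsilon' - \gamma'|^2 \, ds = O(\epsilon^2).
\]
This contradicts Definition \ref{def:elastica} and proves the claim.

As $Y$ has finite dimension, a hyperplane separates $D(T')$ from $C$. That is, there exists $(\lambda, \mu) \in Y \setminus \{0\}$ such that the linear functional
\[
\Lambda(v) = \mu \cdot \sigma_v(\ell) - \int_0^\ell \lambda \cdot \sigma_v \, ds
\]
satisfies $\Lambda(v) \le \Lambda(T')$ whenever $\|v\| < k$, and thus whenever $\|v\| \le k$. Let $u$ solve \eqref{eqn:linear} with the right-hand side $\lambda - (\lambda \cdot T) T$ and with $u(\ell) = \mu$. Then $u \perp T$, and \eqref{eqn:M1} holds. Furthermore, $(u \cdot \sigma_v)' = \lambda \cdot \sigma_v + u \cdot v$, so
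\[
\Lambda(v) = \int_0^\ell u \cdot v \, ds.
\]
Choose $v = ku/(\alpha |u|)$ where $u \neq 0$ and $v = 0$ elsewhere. We obtain
\[
\int_0^\ell \bigl(k |u|/\alpha - u \cdot T'\bigr) \, ds \le 0.
\]
Since $\alpha |T'| \le k$, the integrand is non-negative. So it vanishes almost everywhere, and this gives \eqref{eqn:M2}. Finally, if $u \equiv 0$, then $\mu = 0$ and $0 \neq \lambda = (\lambda \cdot T) T$. This makes $T$ constant, contrary to $k > 0$.
\end{proof}

\section{Analysis of the multipliers}

Next we prove the converse of Proposition \ref{prop:necessary} and translate \eqref{eqn:M1}, \eqref{eqn:M2} into \eqref{eqn:ODE1}, \eqref{eqn:ODE2}. Let $(\lambda, u)$ be a multiplier. By \eqref{eqn:M2}, we have $u \perp T$ and $u \cdot T' = k|u|/\alpha$. Thus $u' \cdot T = -k|u|/\alpha$, and \eqref{eqn:M1} becomes
\begin{equation} \label{eqn:u'}
u' = \lambda - pT, \quad \text{where} \quad p = \lambda \cdot T + k|u|/\alpha.
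\end{equation}
Moreover, $T' \wedge u = 0$ by \eqref{eqn:M2}, so $(T \wedge u)' = T \wedge \lambda$ by \eqref{eqn:M1}. This gives the conservation law
\begin{equation} \label{eqn:moment}
T \wedge u = \gamma \wedge \lambda + A \quad \text{for a constant } A \in {\textstyle\bigwedge^2} \R^n.
\end{equation}
We recall that $|x \wedge y| = |x| |y|$ if $x \perp y$, and that a non-zero exterior product of vectors determines the subspace spanned by its factors.

\begin{proposition} \label{prop:sufficient}
If there is a multiplier, then $\gamma$ is an $\infty$-elastica. If $p \le 0$ as well, then $\gamma$ minimises $\K_\alpha$ in $\G$.
\end{proposition}

\begin{proof}
Let $\tilde\gamma \in \G$ and $\sigma = \tilde\gamma' - T$. Then $\sigma$ vanishes at both ends and has integral $0$, and $T \cdot \sigma = -|\sigma|^2/2$ because $|T + \sigma| = 1$. Using $u \cdot T' = k|u|/\alpha$ and \eqref{eqn:u'}, we find that
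\[
\bigl(\K_\alpha(\tilde\gamma) - k\bigr) \int_0^\ell \frac{|u|}{\alpha} \, ds \ge \int_0^\ell u \cdot \sigma' \, ds = \int_0^\ell (pT - \lambda) \cdot \sigma \, ds = -\frac{1}{2} \int_0^\ell p |\sigma|^2 \, ds.
\]
As $p$ is bounded and $u \not\equiv 0$, both statements follow.
\end{proof}

\begin{lemma} \label{lem:unit}
If there is a multiplier, then there is one with $|\lambda| = 1$.
\end{lemma}

\begin{proof}
If $\lambda \neq 0$, divide $\lambda$ and $u$ by $|\lambda|$. If $\lambda = 0$, then \eqref{eqn:moment} shows that $|u|$ is a positive constant and that $T$ and $\nu = u/|u|$ form an orthonormal basis of a fixed plane. Take a unit vector $\tilde\lambda$ in this plane and a positive primitive $r$ of $\tilde\lambda \cdot \nu$. Since $\nu' \in \R T$, we have $(r\nu)' - \tilde\lambda = r\nu' - (\tilde\lambda \cdot T) T \in \R T$. So $(\tilde\lambda, r\nu)$ is a multiplier.
\end{proof}

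\begin{lemma} \label{lem:equivalence}
Let $\lambda \in \R^n$ and $g \in W^{1, \infty}(0, \ell) \setminus \{0\}$ with $g \ge 0$. Then \eqref{eqn:ODE1} and \eqref{eqn:ODE2} hold weakly if, and only if, $g = k|u|$ for a multiplier $(\lambda, u)$.
\end{lemma}

\begin{proof}
Assume for the moment that \eqref{eqn:ODE2} holds and that $\alpha |T'| = k$ almost everywhere in $\{g > 0\}$. Then almost everywhere,
\[
k^2 \proj_{T, T'}^\perp(\lambda) = k^2 \bigl(\lambda - (\lambda \cdot T) T\bigr) - g' \alpha T'.
\]
Indeed, $T$ and $\alpha T'/k$ are orthonormal in $\{g > 0\}$, while $\alpha \lambda \cdot T' = g' = 0$ almost everywhere in $\{g = 0\}$. Under these two assumptions, \eqref{eqn:weak} is therefore equivalent to
\begin{equation} \label{eqn:reduced}
(g \alpha T'/k^2)' = \lambda - (\lambda \cdot T + g/\alpha) T.
\end{equation}

Let $(\lambda, u)$ be a multiplier with $g = k|u|$. Where $u \neq 0$, we have $\alpha T' = ku/|u|$ and $g' = k u \cdot u'/|u| = \alpha \lambda \cdot T'$. Almost everywhere in $\{u = 0\}$, both $g'$ and $u'$ vanish, so $\lambda \in \R T$ and $\lambda \cdot T' = 0$. Thus both assumptions hold. As $g \alpha T'/k^2 = u$, equation \eqref{eqn:reduced} is just \eqref{eqn:u'}.

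Conversely, suppose that \eqref{eqn:ODE2} and \eqref{eqn:weak} hold. Then $u = g \alpha T'/k^2$ is Lipschitz. Differentiating $u \cdot T = 0$ and using \eqref{eqn:weak}, we get $g \alpha |T'|^2/k^2 = g/\alpha$. So both assumptions hold again. It follows that $g = k|u|$ and that \eqref{eqn:M2} is satisfied, and \eqref{eqn:reduced} gives \eqref{eqn:M1}.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:DE} and \ref{thm:minimiser}]
By Propositions \ref{prop:necessary} and \ref{prop:sufficient} and Lemma \ref{lem:unit}, the curve $\gamma$ is an $\infty$-elastica exactly when there is a multiplier with $|\lambda| = 1$. Lemma \ref{lem:equivalence} turns this into Theorem \ref{thm:DE}. The additional hypothesis of Theorem \ref{thm:minimiser} says that $p \le 0$, so Proposition \ref{prop:sufficient} applies.
\end{proof}

\section{Planar arcs and the weight function}

Two more facts are needed for the classification. The first one concerns a single arc. Let $\Line$ be a line parallel to $\lambda \in S^{n - 1}$, let $r = \dist(\gamma, \Line)$, and let $J$ be a connected component of $\{r > 0\}$ with property \ref{item:plane}. Then $\gamma(J)$ stays on one side of $\Line$ in their common plane. Let $e \perp \lambda$ be the unit vector pointing to that side. In $\overline{J}$, we write
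\[
T = \cos\theta \, \lambda + \sin\theta \, e \quad \text{and} \quad \nu = \sin\theta \, \lambda - \cos\theta \, e
\]
with a Lipschitz function $\theta$. Then
\begin{equation} \label{eqn:frame}
r' = \sin\theta = \lambda \cdot \nu, \qquad T' = -\theta' \nu, \qquad \nu' = \theta' T, \qquad T \wedge \nu = e \wedge \lambda.
\end{equation}

\begin{lemma} \label{lem:arc}
If $\alpha T' = k\nu$ in $J$, then \ref{item:sign} holds; and if moreover $r$ vanishes at both ends of $J$, then $T = \lambda$ somewhere in $J$. If $\alpha T' = -k\nu$ in $J$ and $J \neq [0, \ell]$, then \ref{item:sign} fails.
\end{lemma}

\begin{proof}
Suppose that $\alpha T' = \pm k\nu$. Then $\theta' = \mp k/\alpha$, so $\theta$ is strictly monotone and $r' = \sin\theta$ has finitely many zeros in $\overline{J}$. If $s_0 \in \overline{J} \setminus J$, then $r(s_0) = 0$ while $r > 0$ in $J$. Hence $(s - s_0) r'(s) > 0$ for $s \in J$ near $s_0$. Such a point $s_0$ exists unless $J = [0, \ell]$. Both claims about \ref{item:sign} now follow from $\alpha \lambda \cdot \gamma'' = \pm k r'$.

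If $\alpha T' = k\nu$ and $r$ vanishes at both ends, then $r$ has an interior maximum, where $\sin\theta = 0$. As $\theta$ is strictly decreasing, $\cos\theta = -1$ would make this point a strict local minimum of $r$. So $\cos\theta = 1$ there.
\end{proof}

The second fact is the only one that depends on the bounded variation of $\alpha$.

\begin{lemma} \label{lem:BV}
Let $g, h \colon [0, \ell] \to [0, \infty)$ be Lipschitz functions with $g' + \alpha h' = 0$ almost everywhere. If they have a common zero, then both vanish identically.
\end{lemma}

\begin{proof}
The set of common zeros is closed, and we show that it is open in $[0, \ell]$. By symmetry, it is enough to look to the right of a common zero $s_0 < \ell$. Let $\alpha_0 = \inf \alpha$. Choose $\delta > 0$ so small that the variation of $\alpha$ on the half-open interval $I = (s_0, s_0 + \delta]$ is at most $\alpha_0/2$, and let $H = \sup_I h$. For $s_1 < s$ in $I$, integration by parts for Stieltjes integrals gives
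\[
\bigl[g + \alpha h\bigr]_{s_1}^s = \int_{s_1}^s h \, d\alpha \le \frac{\alpha_0 H}{2}.
\]
Letting $s_1 \searrow s_0$, we see that $g + \alpha h \le \alpha_0 H/2$ in $I$. Hence $H \le H/2$, and so $h = g = 0$ in $I$.
\end{proof}

\section{Proof of Theorem \ref{thm:structure}}

Let $\gamma$ be an $\infty$-elastica. Take a multiplier $(\lambda, u)$ with $|\lambda| = 1$, and let $g = k|u|$. By Lemma \ref{lem:equivalence}, equations \eqref{eqn:ODE1} and \eqref{eqn:ODE2} hold weakly. The conservation law \eqref{eqn:moment} implies that
\[
T \wedge u \wedge \lambda = A \wedge \lambda
\]
is constant.

Suppose first that $A \wedge \lambda \neq 0$. Then $T$, $u$ and $\lambda$ span a fixed three-dimensional space, a translate of which contains the curve. In particular, $u$ has no zeros. So $g > 0$, and $\alpha T' = ku/|u|$ is Lipschitz and has length $k$. Now \eqref{eqn:ODE2} gives $g \in W^{2, \infty}(0, \ell)$, and the product rule turns \eqref{eqn:weak} into \eqref{eqn:ODE1} almost everywhere. This is statement \ref{item:3D}.

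Suppose now that $A \wedge \lambda = 0$. Expanding $A$ in an orthonormal basis containing $\lambda$, we see that $A = -x_0 \wedge \lambda$ for some $x_0 \in \R^n$. Let $\Line = x_0 + \R\lambda$, and let $y$ be the component of $\gamma - x_0$ perpendicular to $\lambda$. Then \eqref{eqn:moment} reads
\begin{equation} \label{eqn:line}
T \wedge u = y \wedge \lambda.
\end{equation}
Taking norms, we find that $|u| = |y| = r$, where $r = \dist(\gamma, \Line)$.

Let $J$ be a connected component of $\{r > 0\}$. In $J$, identity \eqref{eqn:line} places $T$ in the span of $y$ and $\lambda$. So $y' = T - (\lambda \cdot T)\lambda$ is a multiple of $y$, and $e = y/|y|$ is constant. This proves \ref{item:plane}. Comparing \eqref{eqn:line} with \eqref{eqn:frame}, we get $T \wedge u = T \wedge r\nu$, and thus $u = r\nu$. Therefore $\alpha T' = k\nu$ by \eqref{eqn:M2}. This proves \ref{item:curvature}, and Lemma \ref{lem:arc} gives \ref{item:sign}.

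To obtain \ref{item:2D}, it remains to exclude infinitely many components $J_1, J_2, \dotsc$ Their lengths $|J_i|$ would tend to $0$, and after discarding at most two of them, $r$ would vanish at both ends of each. Lemma \ref{lem:arc} then provides points $s_i \in J_i$ where $h = 1 - \lambda \cdot T$ vanishes, and $g(s_i) = kr(s_i) \le k|J_i| \to 0$. An accumulation point of $(s_i)$ is a common zero of $g$ and $h$. But $g' + \alpha h' = 0$ by \eqref{eqn:ODE2}, so Lemma \ref{lem:BV} gives $g \equiv 0$, a contradiction.

We turn to the converse. If \ref{item:3D} holds, then so does \eqref{eqn:weak} by the product rule, and $\gamma$ is an $\infty$-elastica by Theorem \ref{thm:DE}.

If \ref{item:2D} holds, then its intervals are the components of $\{r > 0\}$, where $r = \dist(\gamma, \Line)$, and there is at least one of them because $k > 0$. In each such $J$, properties \ref{item:plane} and \ref{item:curvature} imply that $\alpha T' = \pm k\nu$ with a constant sign. If $J \neq [0, \ell]$, the sign is positive by \ref{item:sign} and Lemma \ref{lem:arc}. If $J = [0, \ell]$, we can make it positive, since replacing $\lambda$ by $-\lambda$ reverses $\nu$. Define $u = r\nu$ in each $J$ and $u = 0$ elsewhere. Then $u$ is Lipschitz, does not vanish identically, and satisfies \eqref{eqn:M2}. In each $J$, it follows from \eqref{eqn:frame} that
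\[
u' - \lambda = (\lambda \cdot \nu)\nu - \lambda + r\theta' T = (r\theta' - \lambda \cdot T) T.
\]
The rest of $[0, \ell]$ consists of finitely many points and of intervals in which $\gamma$ runs along $\Line$, and there $u' - \lambda = -\lambda = \pm T$. So \eqref{eqn:M1} holds too. Thus $(\lambda, u)$ is a multiplier, and $\gamma$ is an $\infty$-elastica by Proposition \ref{prop:sufficient}. \qed

\end{document}
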